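\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\bH}{\mathbb H}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\bV}{\mathbf V}
\newcommand{\bc}{\mathbf c}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
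\DeclareMathOperator{\tr}{tr}

\title[A sharp criterion for elastic vortex sheets]{A sharp criterion for the nonlinear stability of compressible vortex sheets in three-dimensional elastodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which planar vortex sheets of three-dimensional isentropic elastodynamics are nonlinearly stable on finite time intervals. The criterion is the strict hyperbolicity of an explicit quartic. When it holds, small compatible perturbations give solutions on any prescribed time interval, and large data satisfying it along the front give local solutions. When it fails, even marginally, some arbitrarily small compatible perturbations have no regular solution. For the backgrounds considered by Chen, Huang, Wang and Yuan, the criterion is $\mathrm F_1\times\mathrm F_2\ne0$ and $\bar v^2<|\Pi^\perp_{\mathrm F_2}(\mathrm F_1)|^2$. Their theorem covers at most a quarter of this range of $\bar v^2$. We assume no relation between the two deformation gradients. The proof uses a moving frame in which the acoustic energy is positive, followed by a Picard iteration.
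\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A vortex sheet is a surface along which two parts of an inviscid flow slide past each other. In a three-dimensional compressible fluid such a surface is always unstable. We ask how much elasticity is needed to stabilize it, for the system
\begin{equation}\label{sys}
\begin{cases}
\rho_t+\dv(\rho v)=0,\\
(\rho v)_t+\dv(\rho v\otimes v)+\nabla p=\dv(\rho\mathbf F\mathbf F^\top),\\
(\rho\mathcal F_j)_t+\dv(\rho\mathcal F_j\otimes v-v\otimes\rho\mathcal F_j)=0,\qquad \dv(\rho\mathcal F_j)=0.
\end{cases}
\end{equation}
Here $\rho$ is the density, $v$ the velocity, and $\mathcal F_1,\mathcal F_2,\mathcal F_3$ the columns of the deformation gradient $\mathbf F$. The pressure $p(\rho)$ is smooth, with $c^2=p'(\rho)>0$.

\subsection{History Review}
Coulombel and Secchi \cite{CS} constructed two-dimensional supersonic vortex sheets by microlocal analysis and Nash--Moser iteration. In three-dimensional magnetohydrodynamics, Chen--Wang \cite{CW} and Trakhinin \cite{Tr} obtained existence under sufficient conditions that make a second symmetrization dissipative. For incompressible flows, Sun--Wang--Zhang \cite{SWZ} reached the Syrovatskij condition, and Li--Wang--Zhang \cite{LWZ} treated elastic media.

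For \eqref{sys} in two dimensions, linear and nonlinear stability were proved in \cite{CHW} and \cite{CHWWY}. Xie--Guo--Zhao \cite{XGZ} showed that Lipschitz dependence on the data fails inside the unstable range. In three dimensions, Chen--Huang--Wang--Yuan determined the linear stability domain in \cite{CHWY1}.

The closest work to ours is their nonlinear result \cite[Theorem 2.1]{CHWY2}. It concerns the backgrounds
\begin{equation}\label{sym}
v^\pm=(\pm\bar v,0,0),\qquad \mathbf F^\pm=\pm\bar{\mathbf F},\qquad \bar{\mathbf F}\text{ with rows }\mathrm F_1,\mathrm F_2,0.
\end{equation}
Let $\Pi^\perp_{\mathrm F_2}(\mathrm F_1)$ be the component of $\mathrm F_1$ orthogonal to $\mathrm F_2$. The hypotheses are
\begin{equation}\label{old}
\mathrm F_1\times\mathrm F_2\neq0,\qquad \bar v^2<\min\Big\{\tfrac14|\Pi^\perp_{\mathrm F_2}(\mathrm F_1)|^2,\ \mathrm G(\mathrm F_1,\mathrm F_2)\Big\},
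\end{equation}
where $\mathrm G$ is an explicit quantity that tends to zero with $c$. Small data in $H^{s_0+1/2}$, $s_0\ge14$, then give solutions in $H^{s_0-8}$. The extension to the whole linear stability domain is left open in \cite[Remark 2.1]{CHWY2}.

\subsection{Challenges and Resolutions}
The restrictions in \eqref{old} keep apart the roots, poles and glancing points of the linearized symbol. We use an energy method, for which their relative position does not matter.

We first pass to a wave equation for the enthalpy, coupled to a second order equation for the front. This reduction is due to Morando--Secchi--Trebeschi \cite{MST} for the Euler equations, following \cite{SWZ}, and appears for elastic flows in \cite{XGZ}. We then use the variational structure of the reduced problem; compare Serre \cite{Se} on coercivity and surface waves.

The main point is the choice of frame. The spectral condition provides, for each wave direction, a phase speed at which the energy is positive. Lemma \ref{frame} shows that a single frame velocity serves all directions. This is related to the classical fact that a smooth real plane quartic misses some real line. The resulting estimate is strong enough for a Picard iteration. The remaining unknowns are recovered from their divergences and vorticities, as in \cite{CHWWY,CHWY2}.

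For the converse we test a hypothetical solution against concentrating adjoint modes. The gap between $m$ and $2m$ derivatives that we exploit was identified by M\'etivier \cite{Me} for nonhyperbolic Cauchy problems.

\medskip
Section \ref{s2} states the results. Sections \ref{s3} and \ref{s4} contain the linear theory, and Section \ref{s5} discusses compatibility conditions. Existence is proved in Section \ref{s6} and nonexistence in Section \ref{s7}.

\section{Formulation, Notations and Main Results}\label{s2}

In this section we fix the free boundary, define the stability condition and state the theorems.

\subsection{Statement of the Problem}
Let $h=\int^\rho p'(r)\,dr/r$ be the enthalpy and put $\kappa=\kappa(h)=c^{-2}$. Write
\[
u_0=v,\quad u_j=\mathcal F_j,\quad U=(u,h),\quad \sigma_0=1,\quad\sigma_j=-1,
\]
where $j\in\{1,2,3\}$. Greek subscripts run over $\{0,1,2,3\}$.

We flatten the front $x_3=\varphi(t,x')$, $x'=(x_1,x_2)$, by $x_3=\Phi(t,x',z)$, with $\p_z\Phi>0$ and $\Phi|_{z=0}=\varphi$. Set $\Omega=\{z\ne0\}\subset\R^3$, $\Gamma=\{z=0\}$, $\Omega_T=(0,T)\times\Omega$ and $\Gamma_T=(0,T)\times\Gamma$. Regularity on $\Omega$ is understood on each side separately, and $[f]=f^+-f^-$ on $\Gamma$. The symbol $\p$ denotes derivatives in $(t,x',z)$. The tangential ones are $\p_a$, $a\in\{0,1,2\}$, with $\p_0=\p_t$. The symbols $\nabla,\dv,\curl,\Delta$ denote the physical operators written in these coordinates. Define
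\begin{gather*}
N=(-\p_1\Phi,-\p_2\Phi,1),\qquad n_\alpha=u_\alpha\cdot N-\delta_{\alpha0}\p_t\Phi,\\
Z_\alpha=\delta_{\alpha0}\p_t+u_\alpha^1\p_1+u_\alpha^2\p_2+\frac{n_\alpha}{\p_z\Phi}\p_z .
\end{gather*}
Thus $Z_0$ is the material derivative and $Z_j=u_j\cdot\nabla$. The vortex sheet problem for \eqref{sys} is
\begin{gather}
R_0:=\sum_\alpha\sigma_\alpha Z_\alpha u_\alpha+\nabla h=0,\quad R_j:=Z_0u_j-Z_ju_0=0,\quad d_\alpha:=\kappa Z_\alpha h+\dv u_\alpha=0\quad\text{in }\Omega_T,\label{int}\\
[h]=[\Phi]=0,\qquad n^\pm_\alpha=0\quad\text{on }\Gamma_T.\label{bc}
\end{gather}
A \emph{planar sheet} $\bar U$ is a solution that is constant on each side, with $\Phi=z$.

\subsection{Main Results and Discussion}
At a point of the front, for $\delta\in\R$ and a vector $k$ tangent to the front, put
\[
D_\pm(\delta,k)=|k|^2+\kappa\Big(\sum_j(u_j^\pm\cdot k)^2-(\delta-v^\pm\cdot k)^2\Big).
\]
Our stability condition is
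\begin{equation}\tag{S}\label{S}
\text{for every $k\neq0$ there is $\delta\in\R$ with }\quad D_+>0,\quad D_->0,\quad D_+D_->|k|^4 .
\end{equation}
By Section \ref{modes}, it is equivalent to the quartic $D_+D_--|k|^4$ having four distinct real roots $\delta$ for every $k\neq0$.

\begin{definition}\label{comp}
Fix a planar sheet $\bar U$ and an integer $s\ge6$. Let $(U_0,\Phi_0)$ be data such that $\inf\p_z\Phi_0>0$ and the density stays in a compact subset of $(0,\infty)$. They are \emph{compatible of order $s$} if they are the initial values of a pair $(U^a,\Phi^a)$ that satisfies \eqref{bc} for $t>0$ and
\begin{gather*}
\p_t^l(R_\alpha,d_\alpha)|_{t=0}=0\quad(0\le l\le s-1),\\
\epsilon^a:=\|U^a-\bar U\|_{H^{s+1}(\Omega_\infty)}+\|\Phi^a-z\|_{H^{s+2}(\Omega_\infty)}<\infty .
\end{gather*}
\end{definition}

Such data lie in $H^{s+1/2}$ modulo $\bar U$, with front in $H^{s+1}$. Section \ref{s5} shows that the definition covers the data of \cite{CHWY2}.

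\begin{theorem}\label{main}
Let $\bar U$ be a planar sheet satisfying \eqref{S}, and let the data be compatible of order $s\ge6$.
\begin{enumerate}
\item[(i)] If \eqref{S} holds at every point of the initial front, then for some $T>0$ problem \eqref{int}--\eqref{bc} has a solution with these data such that
\[
U-\bar U\in H^s(\Omega_T),\qquad\Phi-z\in H^{s+1}(\Omega_T),\qquad\varphi\in H^{s+1/2}(\Gamma_T).
\]
\item[(ii)] For every $T>0$ there are $\epsilon,C>0$, depending only on $T$, $s$, $\bar U$ and $p$, such that if $\epsilon^a\le\epsilon$, the solution exists on $[0,T]$ and these three norms are at most $C\epsilon^a$.
\end{enumerate}
The solution is unique among those of the form \eqref{form} below.
\end{theorem}

\begin{theorem}\label{conv}
Let $\bar U$ be a planar sheet violating \eqref{S}, and let $m\ge3$ be an integer. There are compactly supported perturbations of $\bar U$, compatible of order $2m$ and with $\epsilon^a$ arbitrarily small, for which no solution with $U^\pm\in C^m$ up to the front and $\varphi\in C^{m+1}$ exists in any neighborhood of the origin in $\{t\ge0\}$.
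\end{theorem}

Take $m=s-3$, so that $2m\ge s$. By the Sobolev embedding, \emph{for every $s\ge6$ the conclusion of Theorem \ref{main}{\rm(ii)} holds if and only if $\bar U$ satisfies \eqref{S}}.

\begin{corollary}\label{cor}
The background \eqref{sym} satisfies \eqref{S} if and only if
\begin{equation}\label{new}
\mathrm F_1\times\mathrm F_2\ne0,\qquad\bar v^2<|\Pi^\perp_{\mathrm F_2}(\mathrm F_1)|^2 .
\end{equation}
Theorem 2.1 of \cite{CHWY2} holds with \eqref{new} in place of \eqref{old}, for every integer $s_0\ge7$, and with solutions in $H^{s_0-1}$ and front in $H^{s_0-1/2}$.
\end{corollary}

\begin{remark}
Condition \eqref{S} holds whenever $|[v]\cdot k|<|(\mathbf F^+)^\top k|+|(\mathbf F^-)^\top k|$ for all tangent $k\ne0$. In particular, one side may be an ordinary fluid. We also do not require the columns $\mathcal F_j$ to be tangent to the level sets of $\Phi$ away from the front, as is done in \cite{CHWY2}.
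\end{remark}

\begin{remark}
The solution in Theorem \ref{main} has half a derivative less than the data, and we do not prove that this half derivative persists. The data in Theorem \ref{conv} have high but finite regularity.
\end{remark}

\subsection{Functional Spaces}
Let $\gamma\ge1$. We denote by $\bH^m$ the functions in $H^m(\Omega_T)$ whose extension by zero to $t<0$ is still $H^m$, with the norm
\[
\|u\|_m=\sum_{|\beta|\le m}\|e^{-\gamma t}\p^\beta u\|_{L^2(\Omega_T)}.
\]
Let $\Lambda=\p_t+\langle D'\rangle$, where $\langle D'\rangle=(1-\p_1^2-\p_2^2)^{1/2}$. Its symbol $\tau+\langle k\rangle$ has positive real part for $\Re\tau\ge0$. Hence its powers are causal, and so is the lifting
\[
\cE\psi=(1+|z|\Lambda)^{-1}\psi .
\]
Put $\bH^r(\Gamma)=\Lambda^{-r}L^2(\Gamma_T)$ and $|\psi|_r=\|e^{-\gamma t}\Lambda^r\psi\|_{L^2(\Gamma_T)}$. This space consists of the restrictions to $t<T$ of $H^r$ functions supported in $t\ge0$.

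Constants in $\lesssim$ do not depend on $\gamma$. For $m\geq1$, Plancherel's theorem and the trace theorem give
\begin{equation}\label{trace}
\gamma\|u\|_{m-1}\lesssim\|u\|_m,\qquad \big|u|_\Gamma\big|_{m-1/2}\lesssim\|u\|_m,\qquad\|\cE\psi\|_m\lesssim|\psi|_{m-1/2}.
\end{equation}
The last bound follows from the symbol inequality $|1+|z|\Lambda|^2\ge1+z^2|\Lambda|^2$. For $r\ge4$ and $m,|\beta|+i\le r$, the Sobolev product rules applied to $e^{-\gamma t}u$ give
\begin{equation}\label{prod}
\|bu\|_m\lesssim\|b\|_{H^r}\|u\|_m,\qquad\|[\p^\beta,b]u\|_i\lesssim\|b\|_{H^r}\|u\|_{|\beta|+i-1}.
\end{equation}
The same bounds hold for smooth $b$ with bounded derivatives. Products on $\Gamma_T$ are estimated by lifting with $\cE$ and using \eqref{prod}. Finally, set
\begin{gather*}
\bX^m=\{(V,\eta,\psi)\in\bH^m\times\bH^m\times\bH^{m+1/2}(\Gamma):[\eta]=0\},\\
\bY^m=\bH^m\times\bH^{m-1}\times\bH^{m-1/2}(\Gamma)^2 .
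\end{gather*}
In Sections \ref{s3} and \ref{s4}, a \emph{smooth} unknown or source is one that belongs to every space of the scale $\bH^m$ or $\bH^m(\Gamma)$.

\section{Variable Coefficient Linear Problem}\label{s3}

In this section we introduce the linear problem used in the iteration and prove its basic estimate.

\subsection{Reduction of the System}
For a quadruple $V=(V_\alpha)$ of scalars or vectors, set
\[
\cT V=\Big(\sum_\alpha\sigma_\alpha Z_\alpha V_\alpha,\ (Z_0V_j-Z_jV_0)_{j}\Big),\qquad\Box=\sum_\alpha\sigma_\alpha Z_\alpha^2 .
\]
The operator $\cT$ is symmetric hyperbolic. We have $[Z_0,Z_j]=R_j\cdot\nabla$ and $\dv(Z_\alpha u_\beta)=Z_\alpha\dv u_\beta+\tr(\nabla u_\alpha\nabla u_\beta)$. Hence every pair $(U,\Phi)$ satisfies
\begin{equation}\label{idd}
\cT d=\big(\kappa\Box h-\Delta h-Q+\dv R_0,\ (\dv R_j+\kappa R_j\cdot\nabla h)_j\big),
\end{equation}
where
\[
Q=\sum_\alpha\sigma_\alpha\big(\tr((\nabla u_\alpha)^2)-\kappa'(h)(Z_\alpha h)^2\big).
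\]
On each side of $\Gamma$, let $Z_\alpha^\Gamma=\sum_aZ_\alpha^a\p_a$ be the tangential part of $Z_\alpha$. Let $\cT^\Gamma$ be the corresponding operator, and put $X=\sum\sigma_\alpha Z_\alpha^aZ_\alpha^b\p_a\p_b$. Since $Z_\beta^\Gamma n_\alpha=N\cdot Z^\Gamma_\beta u_\alpha-\sum Z_\alpha^aZ_\beta^b\p_a\p_b\varphi$,
\begin{equation}\label{idn}
\cT^\Gamma n=N\cdot\cT^\Gamma u-(X\varphi,0,0,0)\quad\text{on }\Gamma_T.
\end{equation}
Solutions of \eqref{int}--\eqref{bc} therefore satisfy $\cL(u,h,\varphi)=(0,Q,0)$, where
\begin{equation}\label{L}
\cL(V,\eta,\psi)=\Big(\cT V+(\nabla\eta,0,0,0),\quad\kappa\Box\eta-\Delta\eta,\quad (X^\pm\psi+N\cdot\nabla\eta^\pm)|_\Gamma\Big).
\end{equation}

We now regard the coefficients of $\cL$ as given. A \emph{basic state} is a collection $\bc=(\Phi,\kappa,Z_0,\dots,Z_3)$ with the following properties.
\begin{itemize}
\item It differs from that of $\bar U$ by a function in $H^{s+1}(\Omega_T)$ for $\Phi$, and by functions in $H^s(\Omega_T)$ for the other entries. Distances are measured in these norms.
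\item The functions $\p_z\Phi$ and $\kappa$ have positive lower bounds, and $Z_\alpha t=\delta_{\alpha0}$.
\item On $\Gamma_T$ we have $[\Phi]=[\kappa]=0$ and $Z_\alpha z=0$.
\end{itemize}
It is \emph{smooth} if the differences lie in $H^\infty$. It is \emph{stable} if \eqref{S} holds for $\bar U$ and on $\overline{\Gamma_T}$. Here $k$ is a covector on $\R^2$, $|k|$ is its length for the metric induced on the front, and $u_\alpha\cdot k$ means $Z_\alpha^1k_1+Z_\alpha^2k_2$. Under \eqref{bc} this agrees with the original condition, after a shift of $\delta$.

\begin{theorem}\label{lin}
Let $s\ge6$ and let $\bc^*$ be a stable basic state. There are $\delta_0,\gamma_0,C>0$ such that the following holds for every basic state $\bc$ within $\delta_0$ of $\bc^*$. For each $\mathbf f\in\bY^s$ there is a unique $\bV\in\bX^s$ with $\cL_{\bc}\bV=\mathbf f$, and
\begin{equation}\label{linest}
\gamma\|\bV\|_{\bX^m}\le C\|\cL_{\bc}\bV\|_{\bY^m}\qquad(m=s-1,s;\ \gamma\ge\gamma_0).
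\end{equation}
For $m=s-1$ the estimate holds for every $\bV\in\bX^s$.
\end{theorem}

Until Section \ref{finish}, $\bc$ is a smooth state close to $\bc^*$. Since $H^6\subset C^3$ in four variables, the coefficients $\p\Phi$, $\kappa$, $Z_\alpha$ are bounded in $C^3$ in terms of $\bc^*$.

\subsection{A Frame with Positive Energy}

\begin{lemma}\label{frame}
If \eqref{S} holds at a point, then the set of $w\in\R^2$ such that
\[
D_\pm(w\cdot k,k)>0,\qquad (D_+D_-)(w\cdot k,k)>|k|^4\qquad\text{for all }k\ne0
\]
is nonempty, open and convex.
\end{lemma}

\begin{proof}
Let $I(k)$ be the interval of $\delta$ on which both $D_\pm(\delta,k)$ are positive. On $I(k)$ the product $D_+D_-$ is strictly log-concave. This gives convexity, and openness is clear.

The sets $\mathcal O_\pm=\{w:D_\pm(w\cdot k,k)>0\text{ for all }k\ne0\}$ are open ellipses. The image of $\mathcal O_\pm$ under $w\mapsto w\cdot k$ is $\{\delta:D_\pm(\delta,k)>0\}$. By \eqref{S} no line separates them, so $\mathcal O=\mathcal O_+\cap\mathcal O_-$ is nonempty. The continuous function
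\[
w\longmapsto\min_{|k|=1}(D_+D_-)(w\cdot k,k)
\]
is positive in $\mathcal O$ and zero on $\p\mathcal O$. Let $M_*$ be its maximum on $\overline{\mathcal O}$, attained at $w_*\in\mathcal O$. Consider the binary forms
\[
p_0(k)=(D_+D_-)(w_*\cdot k,k)-M_*|k|^4\ge0,\qquad p_1(k)=\p_\delta(D_+D_-)(w_*\cdot k,k),
\]
of degrees four and three.

We claim that they have a common zero on the unit circle. If $p_0\equiv0$, this holds because $p_1$ is odd. Otherwise the zeros of $p_0$ have even multiplicity, so they form at most two pairs $\pm k_i$. Suppose that $p_1(k_i)\neq0$ for each $i$. The $k_i$ are linearly independent, so we can choose $e\in\R^2$ with $e\cdot k_i=p_1(k_i)$. Then $(e\cdot k)p_1(k)>0$ at every zero of $p_0$ on the circle. Replacing $w_*$ by $w_*+\epsilon e$ with small $\epsilon>0$ increases the minimum, a contradiction.

At a common zero $k$, the point $w_*\cdot k$ is critical for $D_+D_-$ on $I(k)$. It is therefore the maximum point, and \eqref{S} gives $M_*>1$.
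\end{proof}

Let $G$ be the Euclidean metric written in the coordinates $y=(x',z)$. Given a vector field $w(t,y)$, write $Z_0=\p_t+w\cdot\p_y+Y_0$ and $Z_j=Y_j$. We can choose $w$ smooth on each side, with bounded derivatives and with $w^3=0$, $[w]=0$ on $\Gamma_T$, so that for some $c_0>0$
\begin{align}
|\xi|_G^2-\kappa\sum_\alpha\sigma_\alpha(Y_\alpha\cdot\xi)^2&\ge c_0|\xi|^2&&\text{in }\Omega_T,\label{A}\\
(D_+D_-)(w\cdot k,k)&\ge(1+c_0)|k|^4&&\text{on }\Gamma_T.\label{B}
\end{align}
Indeed, the coefficients of $\bc^*$ are uniformly continuous, and the closure of their set of boundary values is compact and consists of stable states. Lemma \ref{frame}, a partition of unity and mollification give $w$ on $\Gamma_T$. Extended independently of $z$, it satisfies \eqref{A} for small $|z|$. Condition \eqref{A} is convex in $w$ and holds when $Y_0$ is small. So a cutoff in $z$ joins this field to a mollification of the spatial part of $Z_0$. The same $w$ works for all states close to $\bc^*$.

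We now use the flow of $w$ as coordinates and keep the same notation. This smooth change preserves $\Gamma$, agrees there from both sides, and preserves our function spaces. Afterwards $Z_0=\p_t+Y_0$. Put
\[
A=\sqrt{\det G}\,G^{-1},\qquad\mu=\kappa\sqrt{\det G},\qquad K=1-\p_iA^{il}\p_l,\qquad\p_\nu=A^{3l}\p_l ,
\]
with summation over the spatial indices $i,l$. For a field $Y$ tangent to $\Gamma$, put $Y'q=\p_i(Y^iq)$, both in $\Omega$ and on $\Gamma$. Let $\Box'=(\p_t+Y_0')^2-\sum_jY_j'^2$.

Multiply the wave equation in \eqref{L} by $\sqrt{\det G}$. Multiply $\psi$ and the boundary equations by the Jacobian of the flow on $\Gamma$. The equations for $(\eta,\psi)$ then become
\begin{equation}\label{model}
\Box'(\mu\eta)+K\eta=f\ \text{ in }\Omega_T,\qquad[\eta]=0,\quad\Box'_\pm\psi+\p_\nu\eta^\pm=g^\pm\ \text{ on }\Gamma_T,
\end{equation}
up to terms of order at most one, in $\eta$ in the interior and in $\psi$ on the boundary. The coefficients of these terms are bounded in $C^1$. We call \eqref{model} the \emph{model problem}, and the problem with these terms the \emph{full problem}.

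\begin{lemma}\label{coer}
For each $t$ and each $\chi\in H^2(\Omega)$ with $[\p_\nu\chi]=0$,
\[
\fa_0(\chi):=\int_\Omega\Big(\kappa^{-1}(\Delta_G\chi)^2-\sum_\alpha\sigma_\alpha|\nabla Y_\alpha\chi|_G^2\Big)\,d\mathrm{vol}_G\ \ge\ c_1\|\chi\|^2_{H^2}-C\|\chi\|_{H^1}^2,
\]
where $c_1,C>0$ depend only on $\bc^*$.
\end{lemma}

\begin{proof}
Freeze the coefficients. At an interior point the inequality follows from \eqref{A} by Fourier transform.

At a point of $\Gamma$, linear changes of variables that agree on $\Gamma$ make $G$ Euclidean on both sides. Take the Fourier transform in $x'$ and put $\omega_\pm=D_\pm(w\cdot k,k)^{1/2}$. By \eqref{A}, $\omega_\pm\simeq|k|$. Let primes denote $\p_z$ and write $\psi=\chi'(0^\pm)$. The contribution of one side to $\kappa\fa_0$ is
\[
\int\Big(\big|\chi''-|k|^2\chi\big|^2+(\omega_\pm^2-|k|^2)(|\chi'|^2+|k|^2|\chi|^2)\Big)dz=J_\pm\pm2|k|^2\Re\big(\psi\,\overline{\chi(0^\pm)}\big),
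\]
where
\[
J_\pm=\int\Big(|\chi''|^2+\omega_\pm^2|\chi'|^2+|k|^2(|\chi'|^2+\omega_\pm^2|\chi|^2)\Big)dz .
\]
On a half-line, $\int(|\phi'|^2+\omega^2|\phi|^2)\ge\omega|\phi(0)|^2$. Apply this to $\chi'$ and to $\chi$. For $0<\theta<1$, completing the square gives
\[
\theta J_\pm-2|k|^2|\psi||\chi(0^\pm)|\ge\Big(\theta\omega_\pm-\frac{|k|^2}{\theta\omega_\pm}\Big)|\psi|^2 .
\]
The two right sides add up to
\[
(\omega_++\omega_-)\Big(\theta-\frac{|k|^2}{\theta\omega_+\omega_-}\Big)|\psi|^2 .
\]
By \eqref{B} this is nonnegative for a fixed $\theta$ close to $1$. The remainder $(1-\theta)(J_++J_-)$ controls all second derivatives of $\chi$.

Subtracting a lifting of $[\p_\nu\chi]$, we see that the frozen inequality holds for all $\chi\in H^2(\Omega)$ if $C\|[\p_\nu\chi]\|_{H^{1/2}}^2$ is added on the left. This form of the inequality is stable under small changes of the coefficients. A sufficiently fine uniform partition of unity completes the proof.
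\end{proof}

\subsection{The Basic Estimate}

\begin{lemma}\label{base}
For smooth sources the model problem has a smooth solution. For large $\gamma$, every smooth solution satisfies
\begin{equation}\label{baseest}
\gamma\big(\|\eta\|_1+|\psi|_{3/2}\big)\lesssim\|f\|_0+|g|_{1/2},
\end{equation}
with constants depending only on $\bc^*$.
\end{lemma}

\begin{proof}
The function $z(1+|z|\Lambda)^{-2}(g^\pm/A^{33})$ has zero trace and conormal derivative $g^\pm$. Its norm $\|\cdot\|_2$ is $\lesssim|g|_{1/2}$. Subtracting it from $\eta$, we may assume $g=0$.

\smallskip\noindent\emph{Step 1: Weak formulation.}
Let $\cH$ be the dual of $H^1(\Omega)$. We identify a triple $(q,\psi^+,\psi^-)$ with the functional
\[
\phi\longmapsto\int_\Omega q\phi-\int_\Gamma(\psi^+\phi^+-\psi^-\phi^-).
\]
Define the isomorphism $\cK(t):H^1(\Omega)\to\cH$ by $\langle\cK\chi,\phi\rangle=\int(A^{il}\p_i\chi\,\p_l\phi+\chi\phi)$. Give $\cH$ the time-dependent scalar product $(P,\tilde P)=\langle P,\cK^{-1}\tilde P\rangle$. For $\chi\in H^2(\Omega)$ we have $\cK\chi=(K\chi,\p_\nu\chi^+,\p_\nu\chi^-)$. By regularity for the Neumann problem, $\cK$ is an isomorphism from $\{\chi\in H^2:[\p_\nu\chi]=0\}$ onto the time-independent space
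\[
\cV=\{(q,\psi,\psi):q\in L^2(\Omega),\ \psi\in H^{1/2}(\Gamma)\}.
\]

For a field $Y$ tangent to $\Gamma$ on each side, $\langle Y'P,\phi\rangle=-\langle P,Y\phi\rangle$, so $Y':\cV\to\cH$ is bounded. Let $P=\cK\chi$ and $\tilde P=\cK\tilde\chi$ with $\chi,\tilde\chi\in H^2(\Omega)$. Then
\begin{equation}\label{skew}
\fb_Y(P,\tilde P):=(Y'P,\tilde P)+(P,Y'\tilde P)=-\langle\cK\chi,Y\tilde\chi\rangle-\langle\cK Y\chi,\tilde\chi\rangle .
\end{equation}
The second derivatives on the right combine into $Y(A^{il}\p_i\chi\,\p_l\tilde\chi)$. This integrates by parts with no boundary term, so $\fb_Y$ extends to a bounded form on $\cH\times\cH$. It also follows that
\begin{equation}\label{comm}
\|Y'P-\cK Y\chi\|_{\cH}\lesssim\|P\|_{\cH}.
\end{equation}

Put $P=(\mu\eta,\psi,\psi)$ and $\mathsf f=(f,0,0)\in\cV$. The model problem reads
\begin{equation}\label{strong}
\Box'P+\cK\eta=\mathsf f,\qquad[\eta]=0 .
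\end{equation}
For $\tilde P=(\tilde q,\tilde\psi,\tilde\psi)\in\cV$ we have $(\cK\eta,\tilde P)=\int_\Omega\eta\tilde q-\int_\Gamma[\eta]\tilde\psi$. By \eqref{skew}, a smooth solution therefore satisfies
\begin{equation}\label{weak}
(P_{tt},\tilde P)+2(Y_0'P_t,\tilde P)+\fa(P,\tilde P)+\ell(P,\tilde P)=(\mathsf f,\tilde P)\qquad(\tilde P\in\cV),
\end{equation}
where, with $q=\mu\eta$,
\begin{align*}
\fa(P,\tilde P)&=\int_\Omega\mu^{-1}q\tilde q-\sum_\alpha\sigma_\alpha(Y_\alpha'P,Y_\alpha'\tilde P)+C_1(P,\tilde P),\\
\ell(P,\tilde P)&=((\p_tY_0)'P,\tilde P)+\sum_\alpha\sigma_\alpha\fb_{Y_\alpha}(Y'_\alpha P,\tilde P)-C_1(P,\tilde P).
\end{align*}
Conversely, a smooth solution of \eqref{weak} solves \eqref{model}. To see this, take $\tilde P=\cK\tilde\chi$, first with $\tilde\chi\in C_c^\infty(\Omega)$, and then with arbitrary traces $\tilde\chi^+$, $\tilde\chi^-$ and $\p_\nu\tilde\chi$.

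By \eqref{comm}, $\fa(P,P)=\fa_0(\chi)+C_1\|P\|_\cH^2+O(\|P\|_\cV\|P\|_\cH)$. By Lemma \ref{coer}, the symmetric form $\fa$ is coercive on $\cV$ for large $C_1$. The forms $\ell$ and $(Y_0'\cdot,\cdot)$ are bounded on $\cV\times\cH$. All the forms depend smoothly on $t$ and on translations of the coefficients in $x'$. The $C^3$ norms of the coefficients bound two such derivatives of $\fa$, and one derivative of each of the other forms.

\smallskip\noindent\emph{Step 2: Existence.}
Apply Galerkin's method to \eqref{weak} in $\cV$, with zero initial data. Differentiate $l$ times in $t$ and test with $\p_t^{l+1}P$. The leading term containing $Y_0'$ is bounded by \eqref{skew}. Terms in which derivatives fall on $\fa$ are integrated by parts once in time. Gronwall's inequality and induction on $l$ give a solution $P\in C^\infty([0,T];\cV)$ that vanishes to infinite order at $t=0$.

At fixed time, \eqref{weak} says that $\fa(P,\cdot)$ is bounded on $\cH$. For $a=1,2$ the operator $\p_a$ maps $\cV$ to $\cH$. Difference quotients and coercivity thus give
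\begin{equation}\label{ell}
\|\p_aP\|_\cV\lesssim\|P_{tt}-\mathsf f\|_\cH+\|P_t\|_\cV+\|P\|_\cV\qquad(a=1,2).
\end{equation}
The same argument, applied inductively to the differentiated equation, puts all tangential derivatives of $P$ in $\cV$. The interior equation holds in distributions, and its coefficient of $\p_z^2$ is bounded away from zero by \eqref{A}. It therefore gives all normal derivatives. Hence the solution is smooth.

\smallskip\noindent\emph{Step 3: Energy estimate.}
Let $\zeta=P_{tt}-\mathsf f$, so that \eqref{weak} becomes
\[
(\zeta,\tilde P)+2(Y_0'P_t,\tilde P)+\fa(P,\tilde P)+\ell(P,\tilde P)=0.
\]
Differentiate in $t$ and then put $\tilde P=\zeta$. No derivative of $f$ appears. For a large constant $C_2$ define
\[
\mathsf E=(\zeta,\zeta)+\fa(P_t,P_t)+2(\p_t\fa)(P,P_t)+C_2\|P\|_\cV^2\simeq\|\zeta\|_\cH^2+\|P_t\|_\cV^2+\|P\|_\cV^2 .
\]
We have $2(Y_0'P_{tt},\zeta)=\fb_{Y_0}(\zeta,\zeta)+2(Y_0'\mathsf f,\zeta)$. In $\fa(P_t,\zeta)+(\p_t\fa)(P,\zeta)$ we substitute $\zeta=P_{tt}-\mathsf f$. Since $\|\mathsf f\|_\cV=\|f\|_{L^2}$, we obtain $\mathsf E'\lesssim\mathsf E+\mathsf E^{1/2}\|f(t)\|_{L^2}$. Thus, for large $\gamma$,
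\[
\gamma\|e^{-\gamma t}\mathsf E^{1/2}\|_{L^2(0,T)}\lesssim\|f\|_0 .
\]

By \eqref{ell}, $\|\psi(t)\|_{H^{3/2}}\lesssim\mathsf E^{1/2}$. Now pair \eqref{strong} with $\eta$ at fixed time. The boundary terms $\int_\Gamma\eta\,Y_\alpha'^2\psi$ are $O(\|\psi\|_{H^{3/2}}\|\eta\|_{H^1})$, so
\[
\int_\Omega\Big(A^{il}\p_i\eta\,\p_l\eta+\eta^2-\mu\sum_\alpha\sigma_\alpha(Y_\alpha\eta)^2\Big)\lesssim\mathsf E^{1/2}\|\eta(t)\|_{H^1}.
\]
By \eqref{A}, $\|\eta(t)\|_{H^1}\lesssim\mathsf E^{1/2}$. We have proved
\begin{equation}\label{almost}
\|\eta\|_1+|\langle D'\rangle^{1/2}\psi_t|_0+|\langle D'\rangle^{3/2}\psi|_0\lesssim\gamma^{-1}\|f\|_0 .
\end{equation}

\smallskip\noindent\emph{Step 4: Time regularity of the front.}
The interior equation can be written $\p_zj_3=\sum_a\p_aj_a+\eta-f$. Here $j_0,\dots,j_3$ are first order expressions in $\eta$, and $j_3=\p_\nu\eta$ on $\Gamma$. The trace inequality for $\Lambda^{-1}j_3$ gives
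\[
|\p_\nu\eta^+|_{-1/2}\lesssim\|j_3\|_0+\|\Lambda^{-1}\p_zj_3\|_0\lesssim\|\eta\|_1+\gamma^{-1}\|f\|_0 .
\]
On the boundary, $\psi_{tt}+\p_\nu\eta^+=\p_1B_1\psi+\p_2B_2\psi$, where $B_1,B_2$ are first order tangential operators with $C^1$ coefficients. Since $|\Lambda|\ge\langle k\rangle$, \eqref{almost} yields $|\psi_{tt}|_{-1/2}\lesssim\gamma^{-1}\|f\|_0$. Finally,
\[
\Lambda^{3/2}\psi=\Lambda^{-1/2}\big(\psi_{tt}+2\langle D'\rangle\psi_t+\langle D'\rangle^2\psi\big),
\]
and \eqref{baseest} follows.
\end{proof}

\section{Well-posedness of the Linear Problem}\label{s4}

In this section we estimate higher derivatives and prove Theorem \ref{lin}.

\subsection{The Enthalpy and the Front}

\begin{lemma}\label{high}
For smooth sources the full problem has a smooth solution. For $m\ge1$ and large $\gamma$, every smooth solution satisfies
\begin{equation}\label{highest}
\gamma\big(\|\eta\|_m+|\psi|_{m+1/2}\big)\lesssim\|f\|_{m-1}+|g|_{m-1/2}.
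\end{equation}
For $m\le s$ the constants depend only on $\bc^*$.
\end{lemma}

\begin{proof}
The lower order terms are $O(\|\eta\|_1+|\psi|_{3/2})$ in the norms on the right of \eqref{baseest}. So \eqref{baseest} also holds for the full problem.

Write the full problem in nondivergence form, as it comes from \eqref{L}. Up to smooth functions with bounded derivatives, the interior coefficients lie in $H^s$ at second order and in $H^{s-1}$ at first order. All boundary coefficients are traces of $H^s$ functions, because $X$ contains no derivative of the $Z_\alpha$.

Apply a tangential derivative $\p^\beta$ with $|\beta|\le m-1\le s-1$. By \eqref{prod}, the interior commutators are $O(\|\eta\|_m)$ in $\|\cdot\|_0$. The boundary commutators are traces of terms $[\p^\beta,b]\p^i\cE\psi$, $i\le2$, and $[\p^\beta,b]\p\eta$. These are $O(|\psi|_{m+1/2}+\|\eta\|_m)$ in $\|\cdot\|_1$. Hence
\[
\gamma\sum_{\beta}\|\p^\beta\eta\|_1+\gamma|\psi|_{m+1/2}\lesssim\|f\|_{m-1}+|g|_{m-1/2}+\|\eta\|_m+|\psi|_{m+1/2}.
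\]
By \eqref{A} we can solve the interior equation for $\p_z^2\eta$. For $m\ge2$, induction on the number of normal derivatives gives
\[
\|\eta\|_m\lesssim\sum_\beta\|\p^\beta\eta\|_1+\|f\|_{m-2}+\|\eta\|_{m-1}.
\]
Now \eqref{trace} gives \eqref{highest} for large $\gamma$.

The same proof works for every $m$, and for the model problem, with constants depending on higher norms of $\bc$. To solve the full problem, move the lower order terms to the right and iterate Lemma \ref{base}. For each $m$ this iteration is a contraction in $\bH^m\times\bH^{m+1/2}(\Gamma)$ when $\gamma$ is large. Its limit is therefore smooth.
\end{proof}

\subsection{Divergence, Vorticity and Normal Trace Estimates}
We return to the coordinates of \eqref{L}. The fields $Z_\alpha$ are tangent to $\Gamma$, so $\cT$ needs no boundary condition. For smooth $\mathfrak r$, the equation $\cT V=\mathfrak r$ has a smooth solution, obtained by extending the coefficients across $\Gamma$. The symmetric energy estimate for all derivatives, with \eqref{prod}, gives
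\begin{equation}\label{T}
\gamma\|V\|_m\lesssim\|\cT V\|_m\quad(0\le m\le s),\qquad\gamma|n|_{m-1/2}\lesssim|\cT^\Gamma n|_{m-1/2}\quad(1\le m\le s).
\end{equation}
For the second estimate, solve $\cT V=\cE\cT^\Gamma n$ and observe that $V|_\Gamma=n$.

\begin{lemma}\label{vel}
Estimate \eqref{linest} holds for smooth $\bc$ and smooth $\bV$, with constants depending only on $\bc^*$.
\end{lemma}

\begin{proof}
Let $\bV=(V,\eta,\psi)$ and $\cL\bV=\mathbf f=(\mathfrak r,f,g)$. Put $\mathsf B=\|\bV\|_{\bX^m}+\|\mathbf f\|_{\bY^m}$. Since $\curl\nabla\eta=0$ and $\kappa\Box\eta-\Delta\eta=f$,
\[
\cT(\curl V)=\curl\mathfrak r+\cdots,\qquad\cT\big((\dv V_\alpha+\kappa Z_\alpha\eta)_\alpha\big)=\dv\mathfrak r+(f,0,0,0)+\cdots .
\]
The dots are first derivatives of $(V,\eta)$ with $H^{s-1}$ coefficients. So both right sides are $O(\mathsf B)$ in $\|\cdot\|_{m-1}$.

On $\Gamma_T$, for $a=0,1,2$, the boundary equation in \eqref{L} gives
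\[
\cT^\Gamma\big((N\cdot\p_aV_\alpha-Z_\alpha\p_a\psi)_\alpha\big)=N\cdot\p_a\mathfrak r-(\p_ag,0,0,0)+\cdots .
\]
The dots are now first derivatives of $(V,\eta)$ and second derivatives of $\psi$, with coefficients that are traces of $H^{s-1}$ functions. The right side is $O(\mathsf B)$ in $|\cdot|_{m-3/2}$. By \eqref{T}, \eqref{highest} and \eqref{trace},
\begin{equation}\label{dc}
\|\curl V\|_{m-1}+\|\dv V\|_{m-1}+\sum_a|N\cdot\p_aV|_{m-3/2}+\|V\|_{m-1}\lesssim\gamma^{-1}\mathsf B .
\end{equation}

On each side of a graph with bounded $C^2$ norm, we have the div--curl inequality
\[
\|\Xi\|_{H^1}\lesssim\|\curl \Xi\|_{L^2}+\|\dv \Xi\|_{L^2}+\|N\cdot \Xi\|_{H^{1/2}(\Gamma)}+\|\Xi\|_{L^2}.
\]
Apply it at each time to $\Xi=\p^\beta V_\alpha$, with $\p^\beta=\p^{\beta'}\p_a$ tangential of order $m-1$. Write
\[
N\cdot\p^\beta V=\p^{\beta'}(N\cdot\p_aV)-[\p^{\beta'},N]\cdot\p_aV .
\]
All commutators are $O(\|V\|_{m-1})$ by \eqref{prod}. So \eqref{dc} bounds $\|\nabla\p^\beta V\|_0$ by $C\gamma^{-1}\mathsf B$.

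Next, $\p_zV$ is a linear combination of $\curl V$, $\dv V$, $\p_1V$ and $\p_2V$, with $H^s$ coefficients modulo constants. This gives the higher normal derivatives by induction. Finally, $\p_t^mV$ is obtained from $\cT V=\mathfrak r-(\nabla\eta,0,0,0)$. Thus $\gamma\|V\|_m\lesssim\mathsf B$. Add \eqref{highest} and take $\gamma$ large.
\end{proof}

\subsection{Proof of Theorem \ref{lin}}\label{finish}
For smooth $\bc$ and $\mathbf f$, Lemma \ref{high} gives $(\eta,\psi)$, and $V$ is then found by solving $\cT V=\mathfrak r-(\nabla\eta,0,0,0)$.

Smooth sources are dense in $\bY^s$, by forward translation and mollification. Smooth elements are dense in $\bX^s$, and smooth basic states are dense among basic states. For the last two statements, one restores the linear conditions on $\Gamma_T$ after mollification by subtracting liftings of the traces.

The map $(\bc,\bV)\mapsto\cL_\bc\bV$ is continuous for $\bV\in\bX^s$, with values in $\bY^{s-1}$. Hence \eqref{linest} with $m=s-1$ extends to all $\bV\in\bX^s$, which gives uniqueness. Now approximate $\bc$ and $\mathbf f$ by smooth ones. By Lemma \ref{vel} the solutions are bounded in $\bX^s$. A weak limit solves $\cL_\bc\bV=\mathbf f$ and satisfies \eqref{linest} with $m=s$. \qed

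\section{Compatibility Conditions and Approximate Solutions}\label{s5}

In this section we compare Definition \ref{comp} with the compatibility conditions of \cite{CHWY2}.

\begin{lemma}\label{lift}
Let $s_0\ge7$. Let small data satisfy the constraints of \cite[Theorem 2.1]{CHWY2} and be compatible up to order $s_0$ in the sense of \cite[Definition 5.1]{CHWY2}. Then they are compatible of order $s=s_0-1$, with
\[
\epsilon^a\lesssim\|U_0-\bar U\|_{H^{s_0+1/2}}+\|\varphi_0\|_{H^{s_0+1}} .
\]
\end{lemma}

\begin{proof}
In that setting $n_j=d_j=0$ throughout $\Omega$ at $t=0$. The time derivatives $U_{(l)}$, $\Phi_{(l)}$ at $t=0$ are computed from $R_\alpha=d_0=n_0=0$ in $\Omega$. The compatibility conditions include $[h_{(l)}]=0$ for $l\le s$ and $[\Phi_{(l)}]=0$ for $l\le s+1$.

By \cite[Lemma 5.1]{CHWY2}, the perturbations of $U_{(l)}$ and $\Phi_{(l)}$ are bounded by the data in $H^{s_0+1/2-l}$ and $H^{s_0+3/2-l}$. Lift them on each side to $U^a-\bar U\in H^{s+2}$ and $\Phi^a-z\in H^{s+3}$. Then $[h^a]\in\bH^{s+1}(\Gamma)$ and $[\Phi^a]\in\bH^{s+2}(\Gamma)$. Subtract $\cE[h^a]$ and $\cE[\Phi^a]$ on the upper side; the bound for $\cE$ also holds with $\gamma=0$ and $T=\infty$. This removes both jumps, and we have $R_\alpha,d_0\in\bH^s$ and $n_0\in\bH^{s+1}$.

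Now use \eqref{idd} and the identity $Z_0(Z_jz)-Z_j(Z_0z)=R_j\cdot\nabla z$. Induction on the number of time derivatives at $t=0$ gives $d_j\in\bH^s$ and $n_j\in\bH^{s+1}$. Finally, subtract $n_\alpha$ from the third component of $u_\alpha^a$. This makes $n_\alpha=0$ and changes $R,d$ by elements of $\bH^s$.
\end{proof}

\section{Picard Iteration}\label{s6}

In this section we solve the reduced system and show that its solution solves the original problem.

\subsection{Iterative Scheme}
Write $W^a=(u^a,h^a,\varphi^a)$. We look for $W=W^a+\bV$, that is,
\begin{equation}\label{form}
u=u^a+V,\qquad h=h^a+\eta,\qquad\Phi=\Phi^a+\cE\psi,\qquad\bV=(V,\eta,\psi)\in\bX^s .
\end{equation}
The fields $Z_\alpha$ of such a $W$ need not be tangent to $\Gamma$. However, $Z_\alpha z|_\Gamma$ vanishes for $W^a$, so it belongs to $\bH^{s-1/2}(\Gamma)$. On each side put
\[
\tilde Z_\alpha=Z_\alpha-\cE(Z_\alpha z|_\Gamma)\,\p_z,\qquad\bc(W)=(\Phi,\kappa(h),\tilde Z_\alpha).
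\]
For small $\bV$ this is a basic state. With $Q(W)$ computed from $\tilde Z_\alpha$, define
\[
\cN(W)=\cL_{\bc(W)}W-(0,Q(W),0).
\]
For $W^a$ we have $\tilde Z_\alpha=Z_\alpha$, $n_\alpha|_\Gamma=0$ and $R,d\in\bH^s$. So \eqref{idd} and \eqref{idn} give $\cN(W^a)\in\bY^s$. Its norm is $O(\epsilon^a)$ when $\epsilon^a$ is small.

\begin{lemma}\label{iter}
Suppose that $\bc(W^a)$ lies within $\delta_0/2$ of a stable state $\bc^*$ on $[0,T]$. For every sufficiently small $\mathbf f\in\bY^s$ there is $\bV\in\bX^s$ with
\[
\cN(W^a+\bV)-\cN(W^a)=\mathbf f,\qquad\|\bV\|_{\bX^s}\le\|\mathbf f\|_{\bY^s},
\]
for a suitable fixed $\gamma$. The constants depend on $W^a$ only through $\bc^*$ and bounds for $\epsilon^a$ and the range of $h^a$.
\end{lemma}

\begin{proof}
With $W=W^a+\bV$, the equation is $\cL_{\bc(W)}\bV=\mathbf f+\mathcal G(\bV)$, where
\[
\mathcal G(\bV)=(0,Q(W)-Q(W^a),0)-(\cL_{\bc(W)}-\cL_{\bc(W^a)})W^a .
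\]
Fix $\delta_1>0$ so small that $\bc(W)$ lies within $\delta_0$ of $\bc^*$ whenever the unweighted $\bX^s$ norm of $\bV$ is at most $\delta_1$. Let $\bV_1,\bV_2,\bV_3$ belong to this ball, and let $m\in\{s-1,s\}$.

By the mean value formula, \eqref{trace} and \eqref{prod}, the coefficients of $\bc(W_1)$ and $\bc(W_2)$, including $\p\Phi$, differ by $O(\|\bV_1-\bV_2\|_{\bX^m})$ in $\|\cdot\|_m$. Since $\p U^a$ and $\p^2\Phi^a$ lie in $H^s$, we obtain
\begin{align}
\|\mathcal G(\bV_1)-\mathcal G(\bV_2)\|_{\bY^m}&\lesssim\|\bV_1-\bV_2\|_{\bX^m},\label{lip1}\\
\|(\cL_{\bc(W_1)}-\cL_{\bc(W_2)})\bV_3\|_{\bY^{s-1}}&\lesssim\|\bV_1-\bV_2\|_{\bX^{s-1}}.\label{lip2}
\end{align}

Define $\mathcal P(\bV)=\cL_{\bc(W)}^{-1}(\mathbf f+\mathcal G(\bV))$ by Theorem \ref{lin}. As $\mathcal G(0)=0$, estimates \eqref{linest}, \eqref{lip1} and \eqref{lip2} give
\begin{gather*}
\gamma\|\mathcal P(\bV)\|_{\bX^s}\le C_*(\|\mathbf f\|_{\bY^s}+\|\bV\|_{\bX^s}),\\
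\gamma\|\mathcal P(\bV_1)-\mathcal P(\bV_2)\|_{\bX^{s-1}}\le C_*\|\bV_1-\bV_2\|_{\bX^{s-1}},
\end{gather*}
the second provided that $\mathcal P(\bV_2)$ lies in the ball. The constant $C_*$ does not depend on $\gamma$. Fix $\gamma\ge\max\{\gamma_0,2C_*\}$ and suppose that $\|\mathbf f\|_{\bY^s}\le\delta_1e^{-\gamma T}$. The set $\{\|\bV\|_{\bX^s}\le\|\mathbf f\|_{\bY^s}\}$ lies in the unweighted ball and is preserved by $\mathcal P$. By weak compactness it is complete for the $\bX^{s-1}$ norm, in which $\mathcal P$ is a contraction.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
For (ii), let $\bc^*$ be the planar state and apply Lemma \ref{iter} with $\mathbf f=-\cN(W^a)$. This gives $\cN(W)=0$ on $(0,T)$ and the stated bound.

For (i), choose $T_0$ such that $\bc^*=\bc(W^a)$ is stable on $[0,T_0]$. Apply the lemma on $(0,T_0)$ with
\[
\mathbf f(t)=\cN(W^a)(t-T)-\cN(W^a)(t),
\]
where $\cN(W^a)$ is extended by zero to negative times. Translations are continuous in $\bY^s$, so $\mathbf f$ is small for small $T$. We again obtain $\cN(W)=0$ on $(0,T)$.

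It remains to recover \eqref{int}--\eqref{bc}. On $\Gamma_T$ we have $\tilde Z_\alpha=Z_\alpha^\Gamma$. The first and third components of $\cN(W)=0$, together with \eqref{idn}, give $\cT^\Gamma n=0$. Since $n=0$ initially, $n=0$ on $\Gamma_T$. Hence $\tilde Z_\alpha=Z_\alpha$ and $R_\alpha=0$. The second component and \eqref{idd} now give $\cT d=0$. Since $d=0$ initially and $\cT$ is tangential, $d=0$.

Conversely, any solution of the form \eqref{form} satisfies $\cN(W)=0$. Let $W_1$ be the solution just constructed and $W_2$ another one. Then
\[
\cL_{\bc(W_1)}(\bV_1-\bV_2)=\mathcal G(\bV_1)-\mathcal G(\bV_2)-(\cL_{\bc(W_1)}-\cL_{\bc(W_2)})\bV_2 .
\]
Estimates \eqref{lip1} and \eqref{lip2} remain valid with constants depending on the two solutions. Taking $\gamma$ large in \eqref{linest} with $m=s-1$ gives $\bV_1=\bV_2$. \qed

\subsection{Proof of Corollary \ref{cor}}
For the background \eqref{sym}, whenever $D_\pm>0$,
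\[
\sqrt{D_+D_-}\le\tfrac12(D_++D_-)=|k|^2+\kappa\big(|k_1\mathrm F_1+k_2\mathrm F_2|^2-\bar v^2k_1^2-\delta^2\big),
\]
and $D_+=D_-$ at $\delta=0$. So \eqref{S} means that $|k_1\mathrm F_1+k_2\mathrm F_2|^2>\bar v^2k_1^2$ for all $k\ne0$. Taking $k_1=0$, and then $k_1=1$ and minimizing over $k_2$, gives \eqref{new}.

Lemma \ref{lift} and Theorem \ref{main}(ii) give a small solution with $s=s_0-1$. The theorem of \cite{CHWY2} is stated in coordinates for which $n_0=0$ everywhere. To reach them, solve $Z_0\tilde z=0$ with $\tilde z=z$ at $t=0$. Then $\tilde z-z$ is small in $H^s(\Omega_T)$ and vanishes on $\Gamma_T$. Using $\tilde z$ in place of $z$ preserves $H^s$ regularity and gives $n_0=0$. \qed

\section{Necessity of the Stability Condition}\label{s7}

In this section we prove Theorem \ref{conv}. We first find growing modes at a nearby planar state, then construct the data, and finally test a hypothetical solution against these modes.

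\subsection{Growing Modes}\label{modes}
For $|k|=1$ define the continuous function
\[
M(k)=\max_{\delta\in\R}\ \max(D_+,0)\max(D_-,0).
\]
Condition \eqref{S} says that $M>1$ on the circle. Suppose that $M(k)>0$. The quartic $D_+D_-$ in $\delta$ has four real roots, counted with multiplicity. It is strictly log-concave between the middle two and nonpositive on the two adjacent intervals. Beyond its extreme roots it is strictly monotone. Hence $D_+D_--1$ has two simple real outer roots. The other two roots are real and simple if $M(k)>1$, equal if $M(k)=1$, and nonreal if $M(k)<1$.

If $k\perp[v]$, then $M(k)\ge1$. So if \eqref{S} fails, $M(k_0)=1$ for some $k_0$. This proves the reformulation of \eqref{S} stated in Section \ref{s2}.

Each $D_\pm$ decreases strictly with $|\delta-v^\pm\cdot k|$. Therefore $M(k_0)$ decreases strictly with $|[v]\cdot k_0|$ as long as it is positive. Choose $e=\pm k_0$ with $e\cdot[v]\ge0$. Let $\bar U_\epsilon$ be obtained from $\bar U$ by replacing $v^+$ with $v^++\epsilon e$. For small $\epsilon>0$, this state has $0<M(k_0)<1$.

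Fix such an $\epsilon$. For $k$ near $k_0$, the equation $D_+D_-=|k|^4$ for $\bar U_\epsilon$ has a simple root $\delta(k)$ with $\Im\delta>0$. At this root $D_\pm\notin(-\infty,0]$, so there are square roots $\omega_\pm$ with $\Re\omega_\pm>0$. Their product cannot be negative, so $\omega_+\omega_-=|k|^2$. Take a nonzero $\theta\in C_c^\infty$ supported near $k_0$ and set
\[
\phi^\pm(t,x',z)=\mp\int\theta(k)\,\omega_\pm^{-1}e^{i(\delta(k)t-k\cdot x')\mp\omega_\pm z}\,dk .
\]
These functions and all their derivatives decay rapidly on $\{t\ge0,\ \pm z\ge0\}$. Let bars denote the constant coefficient operators of $\bar U_\epsilon$. On the exponentials, $\bar\kappa\bar\Box$ acts as multiplication by $\omega_\pm^2-|k|^2$. Consequently
\begin{equation}\label{adj}
\bar\kappa\bar\Box\phi-\bar\Delta\phi=0,\qquad[\p_z\phi]=0,\qquad[\bar\Box\phi]=0 .
\end{equation}
The last identity holds because $\omega_++\omega_--|k|^2(\omega_+^{-1}+\omega_-^{-1})=0$.

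\subsection{Construction of the Data}
We take $\Phi^a=z$ and leave the lower side unperturbed.

First we join $\bar U_\epsilon$ to $\bar U$ smoothly. Let $\theta_1\in C_c^\infty(\R^3)$ and $\theta_2\in C_c^\infty(\R)$ equal $1$ near the origin. On the upper side take
\[
(v^1,v^2)=(\bar v^1,\bar v^2)+\epsilon\theta_1e,\qquad u_j=\frac{\bar\rho}{\rho}\bar u_j,\qquad(h-\bar h,v^3)=\theta_2(z)\sum_{l=1}^{2m}a_l(x')z^l .
\]
Then $d_j=0$ and $u_j^3=0$ initially. Compute time derivatives from $R_\alpha=d_0=0$. At $t=z=0$,
\[
\p_t^l\binom{h}{v^3}=\begin{pmatrix}0&-c^2\\-1&0\end{pmatrix}^{l}\p_z^l\binom{h}{v^3}+\text{terms with fewer than $l$ normal derivatives}.
\]
We can thus choose $a_1,\dots,a_{2m}$ successively so that the left sides vanish. The $a_l$ are smooth, compactly supported, of size $O(\epsilon)$, and zero near $x'=0$. The third component of $R_j=0$ then gives $\p_t^lu_j^3=0$ at $t=z=0$ for $l\le2m$.

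Take the Taylor polynomial of degree $2m$ in $t$, and cut off its difference from $\bar U$ in time. By \eqref{idd}, the result $U^b$ satisfies Definition \ref{comp} with $s=2m$ and $\epsilon^a=O(\epsilon)$. It equals $\bar U_\epsilon$ near the space-time origin.

Next choose $\mathsf b\in C_c^\infty(\{z>0\};\R^3)$ with $\int\mathsf b\cdot\bar\nabla\phi(0,\cdot)\ne0$. Put $r=2m-\frac12$ and $\lambda_l=2^{2^l}$. Add to the initial velocity the function
\begin{equation}\label{bump}
\sum_{l\ge l_0}\lambda_l^{-r}\mathsf b(\lambda_lx).
\end{equation}
To check compatibility, start from $\bar U_\epsilon$ with the velocity perturbation $\lambda_l^{-r}\mathsf b$. Form the Taylor polynomial of degree $2m$ of the perturbation, cut it off in time, and rescale space and time by $\lambda_l$. The result has $H^{2m+1}$ norm $O(\lambda_l^{-r+2m-1})=O(\lambda_l^{-1/2})$.

For large $l_0$ these corrections have disjoint supports. The supports avoid $\Gamma$ and lie where $U^b=\bar U_\epsilon$. Adding the corrections to $U^b$ shows that the data are compatible of order $2m$, with $\epsilon^a\lesssim\epsilon+\lambda_{l_0}^{-1/2}$.

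\subsection{Proof of Theorem \ref{conv}}
Suppose that a solution with the stated regularity exists near the origin. Flatten it by $\Phi=z+\varphi$ and write $U-\bar U_\epsilon=(V,\eta)$. Since $r>m$, the function \eqref{bump} and its derivatives of order at most $m$ vanish at the origin. By the equations, so do all space-time derivatives of $(V,\eta)$ of order at most $m$, and those of $\varphi$ of order at most $m+1$.

Put $\varrho=|(t,x',z)|$. Then $(V,\eta,\p\varphi)=O(\varrho^m)$ and $\p(V,\eta)=O(\varrho^{m-1})$. The nonlinear terms are at least quadratic, so
\begin{gather*}
e_\alpha:=\bar\kappa\bar Z_\alpha\eta+\bar\nabla\cdot V_\alpha=O(\varrho^{2m-1}),\qquad e_*:=\sum_\alpha\sigma_\alpha\bar Z_\alpha V_\alpha+\bar\nabla\eta=O(\varrho^{2m-1}),\\
e'_\alpha:=V_\alpha^3-\bar Z_\alpha\varphi=O(\varrho^{2m})\quad\text{on }\Gamma .
\end{gather*}
Moreover $[\eta]=0$, and $\eta=\varphi=0$ at $t=0$ near the origin. For a piecewise smooth $\tilde\phi$ supported near the origin, integration by parts gives
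\begin{multline*}
\int_{\Omega_\infty}\Big(\sum_\alpha\sigma_\alpha e_\alpha\bar Z_\alpha\tilde\phi-e_*\cdot\bar\nabla\tilde\phi\Big)+\int_{\Gamma_\infty}\sum_\alpha\sigma_\alpha[e'_\alpha\bar Z_\alpha\tilde\phi]\\
=\int_\Omega(V_0\cdot\bar\nabla\tilde\phi)\big|_{t=0}-\int_{\Omega_\infty}\eta\,(\bar\kappa\bar\Box-\bar\Delta)\tilde\phi+\int_{\Gamma_\infty}\big(\eta[\p_z\tilde\phi]+\varphi[\bar\Box\tilde\phi]\big).
\end{multline*}

Take $\lambda=\lambda_l$, and let $\tilde\phi$ be $\phi(\lambda t,\lambda x',\lambda z)$ times a fixed cutoff equal to $1$ near the origin. By \eqref{adj} and rapid decay, the last two integrals are $O(\lambda^{-\infty})$. By scaling, the left side is $O(\lambda^{-2m-2})$.

In the remaining integral, the terms of \eqref{bump} with index less than $l$ are supported in $|x|\gtrsim\lambda^{-1/2}$ and contribute $O(\lambda^{-\infty})$. Those with larger index contribute $O(\lambda^{-2r-5})$. The term of index $l$ contributes $\lambda^{-r-2}\int\mathsf b\cdot\bar\nabla\phi(0,\cdot)$. Hence $\lambda_l^{-r-2}=O(\lambda_l^{-2m-2})$ as $l\to\infty$, which contradicts $r<2m$. \qed

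\end{document}
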